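\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\EE}{{\cal E}}
\newcommand{\ins}{\text{ins}}

\title{A complexity threshold for list-coloring\\ in every minor-closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every proper minor-closed class of graphs, we determine the complexity of coloring from lists of size $k$ for all values of $k$ but at most one. There is an integer $\tau$ such that the problem is NP-complete for $3\le k\le\tau$ and solvable in polynomial time for $k\ge\tau+2$. No connectivity is assumed, and $\tau$ is described by the decorated grids that the class contains. The threshold is also structural: above it, all $n$-vertex list-critical graphs in the class have tree-width $O(\log n)$, while below it, some have tree-width $\Omega(\sqrt n)$. Both of these behaviors occur for $k=\tau+1$.
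\end{abstract}

Our graphs are finite and simple. A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring in which every vertex receives a color from its list. If all lists have size exactly $k$ (at least $k$), we speak of a \emph{$k$-list assignment} (a \emph{$(\ge\!k)$-list assignment}). A graph is \emph{$k$-choosable} if it is $L$-colorable for every $k$-list assignment $L$. It is \emph{$k$-list-critical} if, for some $k$-list assignment $L$, it is not $L$-colorable but all its proper subgraphs are.

List coloring goes back to Vizing~\cite{vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ert}. Let $k$-LC be the problem of deciding whether a given graph can be colored from a given $k$-list assignment. It is solvable in polynomial time for $k\le2$ and NP-complete for $k\ge3$. For planar graphs it stays NP-complete when $k\in\{3,4\}$~\cite{gjs,gutner}, and it becomes trivial for $k\ge5$ by a theorem of Thomassen~\cite{thom}. On any fixed surface, $k$-LC is solvable in polynomial time for $k\ge5$~\cite{dk,postle,pt}.

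Dvo\v{r}\'ak and Thomas~\cite{dt} studied $k$-LC in proper minor-closed classes. They gave a polynomial-time algorithm for $(t+3)$-connected $H$-minor-free graphs and $k\ge t+4$, where $H$ can be made planar by deleting $t$ vertices. They also showed that for some such graphs $H$, the problem becomes NP-complete once the connectivity is lowered. So the number $t$ does not govern the complexity of $k$-LC on a whole minor-closed class, and it is natural to ask what does. (For counting perfect matchings, the analogous question was answered by Thilikos and Wiederrecht~\cite{tw}.) We show that every class has a single threshold, and we locate it up to one value of $k$.

\begin{theorem}\label{thm-main}
For every proper minor-closed class $\CC$, there exists an integer $\tau(\CC)$ such that $k$-LC restricted to $\CC$ is NP-complete when $3\le k\le\tau(\CC)$, and solvable in polynomial time when $k\ge\tau(\CC)+2$.
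\end{theorem}

To describe the threshold, we need a few definitions. An \emph{ornament} is a graph $F$ whose vertices are partitioned into a possibly empty set $A$ of \emph{apices}, three \emph{roots} $r_1,r_2,r_3$, and a \emph{core}. The apices and the roots together form an independent set, the core induces a connected subgraph, and at least one root has a neighbor. The \emph{order} of $F$ is the number of roots that have a neighbor. The ornament is \emph{$k$-blocking} if its core is not $L$-colorable for some list assignment $L$ such that
$$|L(u)|\ge k-|N(u)\cap(A\cup\{r_1,r_2,r_3\})|$$
for every vertex $u$ of the core.

For $m\ge2$, the graph $F[m]$ is obtained from the $m\times m$ grid as follows. For all $1\le i,j<m$, add a copy of $F$ and identify its roots $r_1,r_2,r_3$ with the vertices $(i,j)$, $(i,j+1)$, $(i+1,j)$, respectively. Then, for each apex, identify all its copies. A class \emph{admits} $F$ if it contains $F[m]$ for every $m$.

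\begin{theorem}\label{thm-alg}
Let $b\ge k\ge1$ be integers and let $\CC$ be a proper minor-closed class that admits no $k$-blocking ornament. Given $G\in\CC$ and lists of size at least $k$ and at most $b$, one can decide in polynomial time whether $G$ is colorable from these lists. Moreover, every $n$-vertex $k$-list-critical graph in $\CC$ has tree-width $O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm-hard}
Let $k\ge3$ and let $\CC$ be a minor-closed class that admits a $k$-blocking ornament of order at most two. Then $k$-LC restricted to $\CC$ is NP-complete. Moreover, for arbitrarily large $n$, the class $\CC$ contains $n$-vertex $k$-list-critical graphs of tree-width $\Omega(\sqrt n)$.
\end{theorem}

Let $\tau(\CC)$ be the largest $k\ge3$ such that $\CC$ admits a $k$-blocking ornament of order at most two, and let $\tau(\CC)=2$ if there is no such $k$. The graphs in a proper minor-closed class have bounded degeneracy, so $\tau(\CC)$ is finite by the second part of Theorem~\ref{thm-hard}. A $k$-blocking ornament is also $k'$-blocking for all $k'\le k$. If it has order three, then deleting the edges at one root turns it into a $(k-1)$-blocking ornament of order two. Hence $\CC$ admits no $k$-blocking ornament for $k\ge\tau(\CC)+2$, and Theorem~\ref{thm-main} follows from Theorems~\ref{thm-alg} and~\ref{thm-hard}.

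Theorem~\ref{thm-alg} also covers $k=\tau(\CC)+1$, unless $\CC$ admits a $k$-blocking ornament of order three. We do not determine the complexity in this one remaining case. The structural statements, however, cannot be improved. Planar graphs have $\tau=4$ by~\cite{thom,voigt}, and none of them is $5$-list-critical. On the other hand, we have the following.

\begin{theorem}\label{thm-sharp}
For every odd $k\ge503$, there exists a proper minor-closed class $\CC$ with $\tau(\CC)=k-1$ that contains, for arbitrarily large $n$, $n$-vertex $k$-list-critical graphs of tree-width $\Omega(\sqrt n)$.
\end{theorem}

Thus the last value cannot be settled by passing to an equivalent subgraph of logarithmic tree-width, which is how the algorithms of~\cite{dk,dt} and ours work.

Section~\ref{sec-alg} contains the algorithm. Theorem~\ref{thm-hard} is proved in Section~\ref{sec-hard}, and the construction for Theorem~\ref{thm-sharp} is given in the Appendix.

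\section{Algorithm}\label{sec-alg}

We use the irrelevant vertex method of Robertson and Seymour~\cite{rs13}. As long as the tree-width is more than logarithmic, we find a flat wall and divide it into a constant number of blocks of logarithmic size. If each block contained a $k$-blocking ornament, we would get a minor that is not in $\CC$. We show that the central vertex of a suitable block without such an ornament can be deleted.

\subsection{Planar graphs}

For $X\subseteq V(G)$, let $\Phi(G,L,X)$ be the set of restrictions to $X$ of the $L$-colorings of $G$. We call $G$ \emph{$X$-critical} if $\Phi(G',L,X)\neq\Phi(G,L,X)$ for each proper subgraph $G'$ that contains $X$. We rely on the following result, quoted in the form used in~\cite{dt}.

\begin{theorem}[{Postle~\cite[Theorem 3.6.3]{postle}}]\label{thm-postle}
Let $G$ be a graph drawn in a closed disk, with a $(\ge\!5)$-list assignment, and let $X$ consist of the vertices on the boundary of the disk. If $G$ is $X$-critical, then all its vertices are within distance $58\log_2|X|$ of $X$.
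\end{theorem}

The next lemma is a variant of the reduction of nested cycles in~\cite{dt}.

\begin{lemma}\label{lem-planar}
Let $T$ be a planar graph with at most $n$ vertices, let $D\subsetneq V(T)$ be such that $T-D$ is connected, and let $H$ be a spanning subgraph of $T$. Let $L$ be a list assignment with $|L(u)|\ge5$ for $u\in D$. Suppose that the distance in $H$ between $v\in D$ and $V(T)\setminus D$ exceeds $58\log_2(3n)$. Then for every $L$-coloring $\phi$ of $H-v$, some $L$-coloring of $H$ agrees with $\phi$ outside $D$.
\end{lemma}
\begin{proof}
Start with $H[D]$. For each edge $uw$ of $H$ with $u\in D$ and $w\notin D$, add a new vertex $x_{uw}$ adjacent only to $u$, and give it a list of size five containing $\phi(w)$. Let $H'$ be the resulting graph and let $X$ be the set of new vertices, so $|X|\le3n$. We need to extend the coloring $\psi:x_{uw}\mapsto\phi(w)$ of $X$ to $H'$. If $X=\emptyset$, we can do so because planar graphs are $5$-choosable~\cite{thom}.

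Suppose that $X\ne\emptyset$. In a drawing of $T$ in the sphere, contract $T-D$ to one point, keeping all edges to $D$, and remove a small open disk around this point. This shows that $H'$ can be drawn in a closed disk with exactly $X$ on the boundary. Let $H''$ be a minimal subgraph of $H'$ that contains $X$ and satisfies $\Phi(H'',L,X)=\Phi(H',L,X)$. It is $X$-critical, and thus $v\notin V(H'')$ by Theorem~\ref{thm-postle}. Therefore
$\psi\in\Phi(H'-v,L,X)\subseteq\Phi(H'',L,X)=\Phi(H',L,X)$.
\end{proof}

\subsection{Flat walls}

We follow the terminology of~\cite{ktw}. An \emph{$r$-wall} $W$ is a subdivided hexagonal grid, formed by $r$ disjoint horizontal paths $H_1,\ldots,H_r$, numbered from the top, and $r$ disjoint vertical paths $V_1,\ldots,V_r$, numbered from the left. Its \emph{outer cycle} is $H_1\cup V_r\cup H_r\cup V_1$, and consecutive paths of this cycle meet in the four \emph{corners}. Let $W$ be a subgraph of $G$. Its \emph{compass} is the subgraph of $G$ induced by the outer cycle $C$ and by the component of $G-V(C)$ that contains $W-V(C)$. A \emph{cross} is a pair of disjoint paths in the compass joining the two pairs of opposite corners. We call $W$ \emph{flat} if there is no cross. Walls that are flat in the sense of~\cite{ktw} have this property.

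\begin{theorem}[\cite{gstw,ktw}]\label{thm-flat}
For every proper minor-closed class $\CC$, there exist integers $a$ and $c$ and a polynomial-time algorithm that, given $G\in\CC$ and $r\ge3$, returns either a tree decomposition of $G$ of width at most $cr$, or a set $A\subseteq V(G)$ of size at most $a$ and a flat $r$-wall in $G-A$.
\end{theorem}

Indeed, Gorsky et al.~\cite{gstw} give an algorithmic form of the linear grid theorem of~\cite{dh}, which returns an $R\times R$ grid minor or a tree decomposition of width $O(R)$. The algorithm of Kawarabayashi, Thomas and Wollan~\cite{ktw} finds the second outcome in any $K_t$-minor-free graph with a given $49152t^{24}(60t^2+r)$-wall. It is important for us that both bounds are linear in $r$.

Let $K$ be the compass of a wall and let $S\subseteq V(K)$. The vertex sets of the components of $K-S$ are the \emph{lobes}. The \emph{torso} is obtained from $K[S]$ by turning $N_K(Z)$ into a clique for each lobe $Z$. We call $S$ a \emph{skeleton} if it contains the corners, each lobe has at most three neighbors, and the torso is planar. By the two paths theorem~\cite{seymour,thom2}, the compass of a flat wall has a skeleton. The next two lemmas are standard.

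\begin{lemma}\label{lem-skel}
The compass $K$ of a flat wall has a skeleton such that for each lobe $Z$, there are $|N_K(Z)|$ disjoint paths in $K-Z$ from $N_K(Z)$ to the corners.
\end{lemma}
\begin{proof}
Let $S$ be a smallest skeleton, $T$ its torso, and $Z$ a lobe. Suppose that $T$ does not contain $|N_K(Z)|$ disjoint paths from $N_K(Z)$ to the corners. By Menger's theorem, all paths between these sets meet a set $X$ with $|X|<|N_K(Z)|\le3$. The non-empty clique $N_K(Z)\setminus X$ lies in a component $Q$ of $T-X$ that contains no corner. If we remove $V(Q)$ from $S$, then $V(Q)$ and the lobes adjacent to it merge into one lobe, whose neighbors belong to $X$. Since $|X|\le2$, the new torso is a minor of $T$. We obtain a smaller skeleton, a contradiction.

Hence the paths exist in $T$; choose them with as few edges as possible. Then no edge of the paths has both ends in $N_K(Z)$. For any other lobe $Z'$, at most one of their edges has both ends in $N_K(Z')$, as two such edges would be consecutive and could be replaced by one. So the edges that are not in $K$ can be replaced by paths through pairwise distinct lobes other than $Z$.
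\end{proof}

A \emph{rectangle} of $W$ is the unique cycle in $H_i\cup H_{i'}\cup V_j\cup V_{j'}$, where the indices belong to $\{2,\ldots,r-1\}$, $i'\ge i+2$ and $j'\ge j+2$. The vertices of $W$ drawn strictly inside a rectangle $C$ lie in one component of $G-V(C)$. Let $\ins(C)$ be the vertex set of this component.

\begin{lemma}\label{lem-rect}
If $W$ is flat and $C$ is a rectangle, then $\ins(C)$ contains no vertex of $W$ drawn outside $C$.
\end{lemma}
\begin{proof}
Otherwise, some path $Q$ joins a vertex $u$ of $W$ inside $C$ to a vertex $w$ of $W$ outside $C$ and has no other vertex in $W$. This path lies in the compass. Let $P$ be the path from the top right to the bottom left corner that follows $V_r$, $H_i$, $V_j$ and $H_r$ in turn. The graph $W-V(P)$ has two components. The first contains the top left corner, and the second contains $u$ and the bottom right corner. There are four symmetric choices of $P$, one for each pair of consecutive sides of $C$, and their first components cover all vertices of $W$ outside $C$. So we can assume that $w$ is in the first component. Extending $Q$ within the two components to the corners, we obtain a path that forms a cross with $P$.
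\end{proof}

\subsection{Irrelevant vertices}\label{ss-irr}

Throughout this subsection, $k\ge5$ and $M\ge2$ are integers, $G$ is a graph with $n$ vertices, and
$$\ell=\lceil58\log_2(3n)\rceil+5,\qquad p_i=2+(i-1)(2\ell+2),\qquad r=p_M+1.$$
Furthermore, $A\subseteq V(G)$, and $W$ is a flat $r$-wall in $G-A$. The compass and the sets $\ins(C)$ are taken in $G-A$.

For $1\le i,j\le M$, let $B_{i,j}$ consist of the vertices of $H_{p_i}\cap V_{p_j}$, those of $H_{p_i}$ strictly between $V_{p_j}$ and $V_{p_{j+1}}$ (if $j<M$), and those of $V_{p_j}$ strictly between $H_{p_i}$ and $H_{p_{i+1}}$ (if $i<M$). These are the branch sets of an $M\times M$ grid minor. For $i,j<M$, let $D_{i,j}=\ins(C)$ for the rectangle $C$ formed by $H_{p_i}$, $H_{p_{i+1}}$, $V_{p_j}$ and $V_{p_{j+1}}$. By Lemma~\ref{lem-rect}, the sets $D_{i,j}$ induce distinct components of $G-A-\bigcup B_{i,j}$.

The \emph{block} $G_{i,j}$ is obtained from $G[A\cup D_{i,j}\cup B_{i,j}\cup B_{i,j+1}\cup B_{i+1,j}]$ by contracting $B_{i,j}$, $B_{i,j+1}$ and $B_{i+1,j}$ to vertices $r_1$, $r_2$ and $r_3$. Its \emph{center} is an arbitrarily chosen vertex of $H_{p_i+\ell+1}\cap V_{p_j+\ell+1}$. The block \emph{contains} an ornament $F$ with apex set $A$ if $F$ is a minor of $G_{i,j}$ in such a way that each $x\in A\cup\{r_1,r_2,r_3\}$ belongs to the branch set of $x$. The block is \emph{safe} if it contains no $k$-blocking ornament and at most $k-5$ vertices of $A$ have a neighbor in $D_{i,j}$. Note that safety does not depend on the lists.

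\begin{lemma}\label{lem-irr}
Let $v$ be the center of a safe block and let $L$ be a $(\ge\!k)$-list assignment for $G$. If $G-v$ is $L$-colorable, then so is $G$.
\end{lemma}
\begin{proof}
Let the block be $G_{i,j}$. For $0\le h\le\ell$, let $C_h$ be the rectangle formed by $H_{p_i+h}$, $H_{p_{i+1}-h}$, $V_{p_j+h}$ and $V_{p_{j+1}-h}$, and let $D_h=\ins(C_h)$. Thus $D_0=D_{i,j}$ and $v\in D_\ell$. All neighbors of $D_h$ in $G-A$ lie on $C_h$, and by Lemma~\ref{lem-rect} we have $D_h\cup V(C_h)\subseteq D_{h-1}$ for $h\ge1$. Let $K$ be the compass of $W$; it contains $D_0\cup V(C_0)$. Let $S$ be a skeleton as in Lemma~\ref{lem-skel}, with torso $T$.

\medskip\noindent(1) \emph{Each lobe that intersects $D_4$ is contained in $D_3$.}\smallskip

Otherwise, such a lobe $Z$ intersects both $C_4$ and $C_3$. Each of these cycles is joined to the corners by four disjoint paths of $W$. Since $Z$ contains no corner and has at most three neighbors, neither cycle is contained in $Z\cup N_K(Z)$. Hence each of the two disjoint cycles contains two vertices of $N_K(Z)$, a contradiction.

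\medskip\noindent(2) \emph{If $Z\subseteq D_3$ is a lobe, then for any colors given to $N_G(Z)$, the graph $G[Z]$ has an $L$-coloring that does not conflict with them.}\smallskip

Let $N=N_K(Z)=N_G(Z)\setminus A$. This is a non-empty subset of $D_3\cup V(C_3)$. We claim that $G_{i,j}-A-Z$ contains $|N|$ disjoint paths from $N$ to $\{r_1,r_2,r_3\}$. If not, then all paths between these sets meet a set $X$ with $|X|<|N|\le3$. Choose $h\in\{1,2,3\}$ so that $C_h$ avoids $X$. Each of the $|N|$ paths of Lemma~\ref{lem-skel} has an initial segment in $D_h\cup V(C_h)$ that ends on $C_h$, and one of these segments avoids $X$. Next, follow the vertical path through $v$ from the top and from the bottom side of $C_0$, and the horizontal path through $v$ from the right side of $C_0$, each time until $C_3$ is reached. This gives three disjoint paths of $G_{i,j}$ that start in the three roots, avoid $D_3$, and intersect $C_h$. One of them avoids $X$. Together with $C_h$ and the chosen segment, it connects $N$ to a root while avoiding $X\cup Z$. This contradiction proves the claim.

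Contract each of the $|N|$ paths into its root, and keep only $A$, the roots, $Z$, and the edges incident with $Z$. We obtain an ornament contained in $G_{i,j}$, with core $Z$, in which each $u\in Z$ has exactly $|N_G(u)\setminus Z|$ neighbors outside the core. It is not $k$-blocking, as the block is safe. So $G[Z]$ can be colored from the lists obtained by removing from each $L(u)$ the colors of $N_G(u)\setminus Z$. This proves (2).

\medskip
Let $\phi$ be an $L$-coloring of $G-v$. If $v$ belongs to a lobe, then by (1) and (2) we can recolor this lobe, including $v$. Suppose that $v\in S$. Let $D=S\cap D_5$ and $H=K[S]$, and let $L'(u)=L(u)\setminus\phi(N_G(u)\cap A)$ for $u\in S$. Since the block is safe, $|L'(u)|\ge5$ for $u\in D$. The graph $K-D_5$ is connected, because $K$ is connected and $D_5$ induces a component of $K-V(C_5)$. Consequently, $T-D$ is connected. A path in $H$ from $v$ to $S\setminus D$ meets each of $C_\ell,\ldots,C_5$, so its length is at least $\ell-4>58\log_2(3n)$.

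By Lemma~\ref{lem-planar}, $H$ has an $L'$-coloring that agrees with $\phi$ on $S\setminus D$. Use it on $D$, and keep $\phi$ on the rest of $G$. Every monochromatic edge now joins $D$ to a lobe. A lobe with a neighbor in $D$ intersects $D_5\cup V(C_5)\subseteq D_4$, and distinct lobes are non-adjacent. By (1) and (2), we can recolor all these lobes and obtain an $L$-coloring of $G$.
\end{proof}

\subsection{The algorithm}

We need two results of Robertson and Seymour on graphs with a fixed number of distinguished vertices. In a \emph{rooted minor}, each distinguished vertex is required to lie in the branch set of the corresponding distinguished vertex. First, such graphs are well-quasi-ordered by rooted minors~\cite{rs23} (see also~\cite{ptw}). Second, the presence of a fixed rooted minor can be tested in polynomial time~\cite{rs13}.

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Let $O$ be the ornament with $\max(k-4,0)$ apices whose core is a triangle $u_1u_2u_3$, where $u_i$ is adjacent to all apices and to both roots other than $r_i$. It is $k$-blocking, since a triangle is not $2$-colorable, and thus $\CC$ does not admit it. Deleting the apices from $O[m]$ leaves a planar graph. If $k\le4$, then $\CC$ excludes a planar graph and has bounded tree-width~\cite{rs5}, so dynamic programming~\cite{js} applies. Assume that $k\ge5$.

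Let $a$ and $c$ be as in Theorem~\ref{thm-flat}, and let $0\le\alpha\le a$. Regard ornaments with apex set $\{1,\ldots,\alpha\}$ as graphs with $\alpha+3$ distinguished vertices. By well-quasi-ordering, there is a finite set $\FF_\alpha$ of $k$-blocking ones such that every $k$-blocking one has a rooted minor in $\FF_\alpha$. Let $\EE_\alpha$ consist of those whose core is a single vertex, adjacent only to $r_1$ and to exactly $k-4$ apices.

The class $\CC$ admits no $E\in\EE_\alpha$. Indeed, $E[m]$ has as a minor the $(m-1)\times(m-1)$ grid with $k-4$ further vertices adjacent to all of it. Every planar graph is a minor of a grid, so if $\CC$ admitted $E$, it would admit $O$.

Hence $\CC$ admits no member of the finite set $\FF=\bigcup_{\alpha\le a}(\FF_\alpha\cup\EE_\alpha)$, and we can fix $m$ such that $F[m]\notin\CC$ for all $F\in\FF$. By the bipartite Ramsey theorem, there is $M\ge2$ such that every $(M-1)\times(M-1)$ matrix with entries in $\FF$ has a constant $(m-1)\times(m-1)$ submatrix. The number $M$ depends only on $\CC$ and $k$.

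Let $G\in\CC$ have $n$ vertices. Apply Theorem~\ref{thm-flat} with the value $r=O(\log n)$ from Subsection~\ref{ss-irr}. Suppose first that it returns a set $A$ and a flat wall, and identify $A$ with $\{1,\ldots,\alpha\}$. We claim that some block is safe. A block $G_{i,j}$ that is not safe contains a member of $\FF_\alpha$ or, as we see by contracting $D_{i,j}$, a member of $\EE_\alpha$. So if no block is safe, there are $F\in\FF$ and indices $i_1<\cdots<i_{m-1}$ and $j_1<\cdots<j_{m-1}$ such that each block $G_{i_x,j_y}$ contains $F$. Let $i_0=j_0=0$ and $i_m=j_m=M$. For $1\le x,y\le m$, contract the union of the sets $B_{i,j}$ with $i_{x-1}<i\le i_x$ and $j_{y-1}<j\le j_y$ to a vertex $(x,y)$. This gives an $m\times m$ grid in which the roots of $G_{i_x,j_y}$ are $(x,y)$, $(x,y+1)$ and $(x+1,y)$. The sets $D_{i,j}$ are disjoint, so the models of $F$ in these blocks combine to a model of $F[m]$ in $G$. This contradicts the choice of $m$.

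We can find a safe block in polynomial time by testing for the members of $\FF_\alpha$ and counting neighbors in $A$. By Lemma~\ref{lem-irr}, deleting its center gives an equivalent instance, which still belongs to $\CC$. We repeat this until Theorem~\ref{thm-flat} returns a tree decomposition of width $O(\log n)$. Dynamic programming~\cite{js} then decides colorability in time $b^{O(\log n)}n^{O(1)}$, which is polynomial.

If $G$ is $k$-list-critical, then Lemma~\ref{lem-irr} shows that there is no safe block. So the first application of Theorem~\ref{thm-flat} returns a tree decomposition of $G$ of width at most $cr=O(\log n)$.
\end{proof}

As usual with well-quasi-ordering, the argument shows that an algorithm exists for each $\CC$ and $k$, but it does not produce the sets $\FF_\alpha$.

\section{Complexity}\label{sec-hard}

We combine two familiar devices. One is to use a separate copy of a gadget for each coloring of its attachments, as in~\cite{bjw,voigt}. The other is to shorten a list by attaching a critical graph, as in the hardness proof of~\cite{dt}.

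Let $Y$ be a graph with an independent set $A$ and a vertex $x\notin A$. For a graph $P$, let $P*Y$ be obtained from $P$ by adding a copy of $Y$ for each $p\in V(P)$, identifying its vertex $x$ with $p$, and identifying all copies of each vertex of $A$.

\begin{lemma}\label{lem-pendant}
Suppose that a minor-closed class $\CC$ admits a $k$-blocking ornament of order at most two. Then there exist $Y$, $A$ and $x$ as above and a list assignment $L_0$ for $Y-A$ such that
\begin{itemize}
\item[(a)] $|L_0(u)|=k-|N_Y(u)\cap A|$ for all $u\in V(Y)\setminus A$,
\item[(b)] $Y-A$ is not $L_0$-colorable, but $Y-A-x$ is, and
\item[(c)] $P*Y\in\CC$ for every planar graph $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be the ornament and $A$ its set of apices. Let $s$ and $t$ be two roots such that the third one is isolated. Let $Y'$ consist of $k^2$ copies of $F$ without the third root, all sharing $A$, $s$ and $t$, together with the edge $st$. Then $Y'-A$ is connected.

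We first verify (c) for $Y'$, with $s$ in the role of $x$. If $P$ is a minor of $P'$, then $P*Y'$ is a minor of $P'*Y'$, so we can assume that $P$ is a grid. Consider $F[m]$ for large $m$. Exchanging rows and columns if necessary, we can assume that $s$ and $t$ lie in different rows in each copy of $F$. Every $(k^2+2)$-th row and column together form a subdivided grid. In each of its bounded faces, take two consecutive rows, restricted to the $k^2+1$ columns inside the face, and contract each of them to a vertex. This creates a copy of $Y'$ whose vertex $s$ has a neighbor on the left side of the face. Contract $s$ and the interior of this side into the top left corner of the face. It follows that $P*Y'$ is a minor of $F[m]$.

Let $L$ witness that $F$ is $k$-blocking. Give $s$ and $t$ disjoint lists of $k$ new colors, and assign the pairs $(\alpha,\beta)$ of their colors bijectively to the copies of the core. In the copy for $(\alpha,\beta)$, use the lists $L$, with $\alpha$ added at the neighbors of $s$ and $\beta$ added at the neighbors of $t$. Then $Y'-A$ is not colorable, and each vertex $u$ has a list of size at least $k-|N(u)\cap A|$. Delete edges so that vertices with more than $k$ neighbors in $A$ keep exactly $k$ of them, and shorten the lists so that equality holds everywhere. Call the resulting assignment $L_0$.

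Let $Y_0$ be a minimal subgraph of $Y'-A$ that is not $L_0$-colorable. Let $Y$ consist of $Y_0$, $A$, and the remaining edges between them. Let $x$ be the end of a shortest path from $s$ to $Y_0$ in $Y'-A$. Then (a) and (b) hold. Contracting this path in each copy shows that $P*Y$ is a minor of $P*Y'$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Let $Y$, $A$, $x$ and $L_0$ be as in Lemma~\ref{lem-pendant}. Let $P$ be a planar graph with an assignment $L_P$ of lists of size at most three. Give the vertices of $A$ pairwise disjoint lists of size $k$. We can assume that these lists, $L_0$ and $L_P$ use three disjoint sets of colors. Let $P'$ consist of disjoint copies $P_\psi$ of $P$, one for each of the $k^{|A|}$ colorings $\psi$ of $A$. Let $G=P'*Y$. Then $G\in\CC$ and $|V(G)|=O(|V(P)|)$.

For $u\in V(Y)\setminus A$, the set $L_\psi(u)=L_0(u)\cup\psi(N_Y(u)\cap A)$ has size $k$. In each copy of $Y$ attached to $P_\psi$, give each such vertex $u\ne x$ the list $L_\psi(u)$. Give each $p\in V(P_\psi)$ the list $L_P(p)$, completed to size $k$ by colors of $L_\psi(x)$. The resulting $k$-list assignment $L$ has two properties.
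\begin{itemize}
\item[(i)] \emph{If $G$ is $L$-colorable, then $P$ is $L_P$-colorable.} Let $\psi$ be the restriction to $A$ of an $L$-coloring of $G$. If some $p\in V(P_\psi)$ had a color outside $L_P(p)$, then the copy of $Y-A$ at $p$ would be $L_0$-colored, contrary to~(b).
\item[(ii)] \emph{If $G'\subseteq G$ and $G'\cap P_\psi$ is $L_P$-colorable for every $\psi$, then $G'$ is $L$-colorable.} Indeed, we can color $A$ arbitrarily and the copies of $Y-A-x$ from $L_0$.
\end{itemize}
With $L_P(p)=\{1,2,3\}$ for all $p$, this is a reduction from $3$-colorability of planar graphs, which is NP-complete~\cite{gjs}.

For the second claim, let $P$ be the $p\times p$ grid and $z$ its bottom right vertex. The \emph{predecessors} of a vertex are its left and its upper neighbor, when they exist. We use the vertices themselves as colors. For $w\ne z$, let $L_P(w)$ consist of $w$ and its predecessors, and let $L_P(z)$ consist of the predecessors of $z$. By induction, each $w\ne z$ must receive the color $w$, and then no color is left for $z$. By (i), $G$ is not $L$-colorable.

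Now let $u$ be a predecessor of $w$. Choose a path $w_0w_1\ldots w_h$ with $w_0=u$, $w_1=w$ and $w_h=z$ in which each vertex is a predecessor of the next one. Color $w_i$ by $w_{i-1}$ for $1\le i\le h$, and every other vertex by itself. Only $u$ and $w$ share a color, so $P-uw$ is $L_P$-colorable. By (ii), a minimal non-$L$-colorable subgraph of $G$ contains all edges of some $P_\psi$. It is $k$-list-critical, it has $O(p^2)$ vertices, and its tree-width is at least $p$.
\end{proof}

\section*{Appendix}

Here we prove Theorem~\ref{thm-sharp}. Let $k=2q+3$, where $q\ge250$. We use a gadget similar to those of Bar\'at, Joret and Wood~\cite{bjw}. Let $\Gamma$ be the ornament without apices whose core is a clique on $k-1$ vertices, three of which are called $u_1,u_2,u_3$. Each core vertex is adjacent to each root, except that $u_i$ is not adjacent to $r_i$.

\begin{lemma}\label{lem-gadget}
For any $k$-list assignment $L$ for the core of $\Gamma$, at most one assignment of colors to the roots fails to extend to the core. If one fails, it uses three distinct colors, all of which appear in the lists. Conversely, each assignment of three distinct colors fails to extend for some $L$.
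\end{lemma}
\begin{proof}
Suppose that $r_i\mapsto\alpha_i$ does not extend. After we remove the colors of the adjacent roots, all lists have size at least $k-3$, and those of $u_1,u_2,u_3$ have size at least $k-2$. By Hall's theorem, the reduced lists of some set $X$ of core vertices have a union $U$ with $|U|<|X|$. Then $|X|\ge k-2$, so $X$ contains some $u_i$. Hence $X$ is the whole core and $|U|=k-2$. For $\{i,j,l\}=\{1,2,3\}$, it follows that $L(u_i)=U\cup\{\alpha_j,\alpha_l\}$, where $\alpha_j$ and $\alpha_l$ are distinct and not in $U$. Thus $\alpha_i$ is the only element of $(L(u_j)\cap L(u_l))\setminus L(u_i)$. For the converse, use these lists for $u_1,u_2,u_3$, and the list $L(u_1)$ for the rest of the core.
\end{proof}

A \emph{frame} is a planar graph $P$ with an independent set $I$ such that the neighborhood of each $u\in I$ is a triangle. Its \emph{expansion} is obtained from $P-I$ by adding, for each $u\in I$, $q$ copies of $\Gamma$ whose roots are the neighbors of $u$. Let $\CC_0$ be the class of all minors of expansions of frames.

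\begin{lemma}\label{lem-frame}
Let $(P,I)$ be a frame and let $L$ be a $k$-list assignment for $H=P-I$. For each $u\in I$, let at most $q$ colorings of $N(u)$ be forbidden. Then each $L$-coloring of a clique $X\subseteq V(H)$ of size at most two extends to an $L$-coloring of $H$ that avoids all forbidden colorings.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. If $H$ is the union of two proper induced subgraphs that intersect in a clique of size at most two, we color first one that contains $X$, and then the other. Assume that this is not the case.

Each edge $xy$ of $H$ lies in $N(u)$ for at most two vertices $u\in I$. Indeed, three such vertices form a $K_{2,3}$ with $x$ and $y$. Their third neighbors do not all lie in one face of this $K_{2,3}$, and so $\{x,y\}$ separates $H$. Similarly, if two vertices of $I$ have the same neighborhood, then any further vertex of $H$ is separated by two of the three neighbors from the third one. In that case $H$ is a triangle, and the vertex colored last has to avoid at most $2+2q<k$ colors. So assume that the neighborhoods are distinct.

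A planar graph with at least three vertices has three vertices of degree at most five. Hence we can order $V(H)$, starting with $X$, so that each vertex has at most five earlier neighbors. For $u\in I$, call a coloring of the first two vertices of $N(u)$ \emph{heavy} if at least $25$ forbidden colorings of $N(u)$ extend it. We color the vertices $y\notin X$ in order, avoiding the following colors.
\begin{itemize}
\item The colors of the earlier neighbors of $y$. There are at most five.
\item The colors that complete a heavy coloring. The vertex $y$ is second in at most ten sets $N(u)$, and each of them excludes at most $q/25$ colors.
\item The colors that complete a forbidden coloring. The vertex $y$ is last in at most five sets $N(u)$. Each of them excludes fewer than $25$ colors, except that the set $X\cup\{y\}$ may exclude up to $q$.
\end{itemize}
In total, at most $7q/5+130<2q+3$ colors are excluded, so $y$ can be colored.
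\end{proof}

\begin{lemma}\label{lem-choosable}
Every graph in $\CC_0$ is $k$-choosable.
\end{lemma}
\begin{proof}
Let $G$ be a minor of the expansion of $(P,I)$, with a $k$-list assignment. Call a vertex of $G$ \emph{basic} if its branch set intersects $P-I$. The roots of each copy of $\Gamma$ form a triangle. So these intersections are connected in $P-I$, and those of adjacent basic vertices are joined by an edge of $P-I$. In $P$, contract them, delete the other vertices of $P-I$, and delete the vertices of $I$ that no longer have three distinct neighbors. We obtain a frame $(P',I')$ such that the basic vertices induce in $G$ a spanning subgraph of $P'-I'$.

Consider a copy of $\Gamma$, and let $Z$ be the set of vertices of $G$ whose branch sets lie in its core. The branch set of each neighbor of $Z$ contains a root of this copy. Once the basic vertices are colored, each vertex of $Z$ thus has at least $k-3$ available colors. If $|Z|\le k-3$, we can color $Z$ greedily.

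Suppose that $|Z|=k-2$. Then one core vertex is deleted, or two are merged, or one belongs to the branch set containing a root $r_j$. Choose $i$ so that $\{u_i\}$ is a branch set, with $i\ne j$ in the last case. This vertex has at most two basic neighbors, and we can color $Z$ greedily, leaving it to the end.

If $|Z|=k-1$, then Lemma~\ref{lem-gadget} applies. At most one coloring of the roots fails to extend to $Z$, and none fails unless the roots lie in three distinct branch sets. Hence each vertex of $I'$ forbids at most $q$ colorings of its neighborhood, there are no other restrictions, and Lemma~\ref{lem-frame} gives a coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Take a graph in $\CC_0$, delete a vertex $\omega$, and attach to each neighbor of $\omega$ a copy of $K_{k+1}$ that consists of this neighbor and $k$ new vertices. Let $\CC$ be the class of all minors of such graphs. It is proper, since it does not contain $K_{k+2}$. For $G\in\CC$, let $X$ be the set of vertices whose branch sets consist of new vertices. Each component of $G[X]$ has at most $k$ vertices and at most one neighbor. Moreover, $G-X$ with an additional vertex adjacent to $N(X)$ belongs to $\CC_0$.

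We claim that if $\CC$ admits an ornament $F$ without isolated apices, then so does $\CC_0$. Fix $m$, let $p$ be large, and consider the set $X$ for $G=F[pm]$. It contains no apex, because apices have degree greater than $k$. It contains no vertex of the grid, because the grid is large and $2$-connected. The graph $G$ contains a $p\times p$ array of copies of $F[m]$ that share only the apices. If one of them avoids $X$, then $F[m]\in\CC_0$. Otherwise, each copy remains connected after we delete $X$ and the apices, and it still contains a vertex of $N(X)$. Contracting the copies, we see that $\CC_0$ contains the $p\times p$ grid with a vertex adjacent to all of it. For large $p$, this graph has a $4$-connected non-planar minor with more than $k+2$ vertices. But an expansion is obtained from a planar graph by gluing graphs with $k+2$ vertices along triangles, so it has no such minor. This proves the claim.

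By Lemma~\ref{lem-choosable} and Theorem~\ref{thm-hard}, $\CC_0$ admits no $k$-blocking ornament of order at most two. Isolated apices can be deleted from any ornament, so neither does $\CC$, and $\tau(\CC)\le k-1$.

It remains to find the critical graphs. Take the grid on $\{0,\ldots,p\}^2$, add the diagonals joining $(i-1,j-1)$ to $(i,j)$, and put a vertex of $I$ in each triangular face. Join $\omega$ to $z=(p,p)$ and to all vertices with a zero coordinate. Let $G\in\CC$ be obtained from the expansion of this frame by deleting $\omega$ and attaching the cliques. As in Section~\ref{sec-hard}, we use grid vertices as colors.
\begin{itemize}
\item A vertex $w$ with a zero coordinate has a list consisting of $w$ and $k-1$ private colors. The $k$ new vertices of its clique have a common list, consisting of these private colors and one new color.
\item Any other grid vertex $w$ has a list consisting of $w$, its two predecessors, and $2q$ private colors. The two triangles of the square with bottom right corner $w$ carry $2q$ copies of $\Gamma$, one for each private color $\gamma$ of $w$. By Lemma~\ref{lem-gadget}, we choose the lists of this copy to forbid exactly the coloring in which $w$ has color $\gamma$ and the other two roots are colored by themselves.
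\item The $k$ new vertices of the clique at $z$ have a common list, consisting of $z$ and $k-1$ new colors.
\end{itemize}
By induction, each grid vertex must be colored by itself, and then the clique at $z$ cannot be colored. On the other hand, suppose that we delete an edge $uw$, where $u$ is a predecessor of $w$ and $w$ has no zero coordinate. Shifting the colors along a path from $w$ to $z$, as in the proof of Theorem~\ref{thm-hard}, gives a proper coloring of the grid vertices that uses neither a private color nor the color $z$. It extends to all cores and cliques.

Hence a minimal non-colorable subgraph of $G$ contains the grid on $\{1,\ldots,p\}^2$. It is $k$-list-critical, it has $O(p^2)$ vertices, and its tree-width is at least $p$. By Theorem~\ref{thm-alg}, the class $\CC$ admits a $k$-blocking ornament, and thus $\tau(\CC)=k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bjw} J.~Bar\'at, G.~Joret and D.~R. Wood, \emph{Disproof of the list Hadwiger conjecture}, Electron. J. Combin. 18 (2011), P232.

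\bibitem{dh} E.~D. Demaine and M.~Hajiaghayi, \emph{Linearity of grid minors in treewidth with applications through bidimensionality}, Combinatorica 28 (2008), 19--36.

\bibitem{dk} Z.~Dvo\v{r}\'ak and K.~Kawarabayashi, \emph{List-coloring embedded graphs}, Proc. SODA 2013; arXiv:1210.7605.

\bibitem{dt} Z.~Dvo\v{r}\'ak and R.~Thomas, \emph{List-coloring apex-minor-free graphs}, arXiv:1401.1399.

\bibitem{ert} P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor, \emph{Choosability in graphs}, Congr. Numer. 26 (1980), 125--157.

\bibitem{gjs} M.~R. Garey, D.~S. Johnson and L.~Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. 1 (1976), 237--267.

\bibitem{gstw} M.~Gorsky, G.~Stamoulis, D.~M. Thilikos and S.~Wiederrecht, \emph{Catching rats in $H$-minor-free graphs}, arXiv:2506.22857.

\bibitem{gutner} S.~Gutner, \emph{The complexity of planar graph choosability}, Discrete Math. 159 (1996), 119--130.

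\bibitem{js} K.~Jansen and P.~Scheffler, \emph{Generalized coloring for tree-like graphs}, Discrete Appl. Math. 75 (1997), 135--155.

\bibitem{ktw} K.~Kawarabayashi, R.~Thomas and P.~Wollan, \emph{A new proof of the flat wall theorem}, J. Combin. Theory Ser. B 129 (2018), 204--238.

\bibitem{postle} L.~Postle, \emph{5-list-coloring graphs on surfaces}, PhD thesis, Georgia Institute of Technology, 2012.

\bibitem{pt} L.~Postle and R.~Thomas, \emph{Hyperbolic families and coloring graphs on surfaces}, Trans. Amer. Math. Soc. Ser. B 5 (2018), 167--221.

\bibitem{ptw} E.~Protopapas, D.~M. Thilikos and S.~Wiederrecht, \emph{Colorful minors}, arXiv:2507.10467.

\bibitem{rs5} N.~Robertson and P.~D. Seymour, \emph{Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B 41 (1986), 92--114.

\bibitem{rs13} N.~Robertson and P.~D. Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995), 65--110.

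\bibitem{rs23} N.~Robertson and P.~D. Seymour, \emph{Graph minors XXIII. Nash-Williams' immersion conjecture}, J. Combin. Theory Ser. B 100 (2010), 181--205.

\bibitem{seymour} P.~D. Seymour, \emph{Disjoint paths in graphs}, Discrete Math. 29 (1980), 293--309.

\bibitem{tw} D.~M. Thilikos and S.~Wiederrecht, \emph{Killing a vortex}, J. ACM 71 (2024); arXiv:2207.04923.

\bibitem{thom2} C.~Thomassen, \emph{2-linked graphs}, European J. Combin. 1 (1980), 371--378.

\bibitem{thom} C.~Thomassen, \emph{Every planar graph is 5-choosable}, J. Combin. Theory Ser. B 62 (1994), 180--181.

\bibitem{vizing} V.~G. Vizing, \emph{Coloring the vertices of a graph in prescribed colors} (in Russian), Diskret. Analiz 29 (1976), 3--10.

\bibitem{voigt} M.~Voigt, \emph{List colourings of planar graphs}, Discrete Math. 120 (1993), 215--219.

\end{thebibliography}
\end{document}
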